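\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\B{{\mathcal B}}
\newcommand\Co{{\mathcal C}}
\newcommand\D{{\mathcal D}}
\newcommand\F{{\mathcal F}}
\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\newcommand\vf{\varphi}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The local limit theorem for coupled interval maps]
{A short proof of the local limit theorem for coupled interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the central and local limit theorems of Bardet,
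Gou\"ezel and Keller for weakly coupled lattices of piecewise expanding
interval maps, and of the spectral theorem behind them. A weight in the
variation norm makes the basic estimates independent of the Fourier
parameter, and a Dobrushin-type norm on observables replaces the extensions
of the transfer operator. The single site map need not be continuous.
\end{abstract}

\keywords{Coupled map lattice, local limit theorem, transfer operator,
Dobrushin contraction}
\subjclass[2020]{37L60, 60F05}

\maketitle

\section{Results}

The central limit theorem for Birkhoff sums $S_nf=\sum_{j=0}^{n-1}f\circ T^j$
involves their characteristic functions only near the origin. The local limit
theorem involves every frequency $t$. The usual way to reach all frequencies
is to show that the transfer operator, twisted by $e^{itf}$, has spectral
radius less than $1$ when $t\neq0$. For an infinite lattice of weakly coupled
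maps there are two obstacles. Bounded sets of measures of bounded variation
need not be relatively compact in total variation. Moreover, the coupling
strength has to be fixed before $t$, so the twist is not a small perturbation.

Bardet \cite{Bar} obtained a central limit theorem for analytic lattices, and
Gupta and Haydn \cite{GuH} treated lattices of full branch maps with H\"older
data. For piecewise expanding maps, Keller and Liverani \cite{KL1,KL2} proved
uniqueness and exponential mixing of the physical measure. Building on this,
Bardet, Gou\"ezel and Keller \cite{BGK} overcame both obstacles and
established the local limit theorem. The purpose of this paper is to give a
simpler proof of their results. It uses no estimate from \cite{BGK,KL1,KL2}:
all the lattice estimates that are needed are proved below.

The setting is as follows. Let $I=[0,1]$ and $\Omega=I^{\Z^d}$, let $m$ be the
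product Lebesgue measure on $\Omega$, and let $|p|$ be the maximum norm of
$p\in\Z^d$. A function on $\Omega$ is \emph{local} if it depends on finitely
many coordinates.

Let $0=\zeta_0<\dots<\zeta_L=1$, and let $\tau:I\to I$ be monotone and $C^2$
on each $(\zeta_{i-1},\zeta_i)$, with $\tau',\tau''$ bounded and
$\beta:=\inf|\tau'|>2$. We suppose that $\tau$ has a unique absolutely
continuous invariant probability measure, and that this measure is
mixing.\footnote{This hypothesis is implicit in \cite{BGK}, where the mixing
rate of $\tau$ enters in Section~4. It is also contained in the case $\eps=0$
of the conclusion of \cite[Theorem~1.1]{BGK}.} By \cite{HK}, there are then
$C>0$ and $\alpha\in(0,1)$ such that
\begin{equation}\label{eq:mixing}
\Bigl|\int_0^1 h\cdot\psi\circ\tau^n\dd x\Bigr|
\le C\alpha^n\norm{h}_{BV}|\psi|_\infty
\end{equation}
for every bounded Borel function $\psi$ and every $h$ of bounded variation
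with zero integral.

A \emph{coupling of range $r$ and strength $\eps$} is a map
$\Phi:\Omega\to\Omega$, $\Phi(x)=x+A(x)$, such that $A_p$ is a twice
differentiable function of the coordinates $x_q$ with $|q-p|\le r$, and
\begin{equation}\label{eq:coupling}
|A_p|_\infty\le2\eps,\qquad |\partial_qA_p|_\infty\le2\eps,\qquad
|\partial_{q'}\partial_qA_p|_\infty\le2\eps\qquad(p,q,q'\in\Z^d).
\end{equation}
The coupled map is $T=\Phi\circ T_0$, where $(T_0x)_p=\tau(x_p)$. We write
$\B$ for the space of measures of bounded variation, whose definition is
recalled in Paragraph~\ref{sec:BV}.

\begin{thm}[Keller and Liverani \cite{KL2}]\label{thm:KL}
Given $r\in\N$, there is $\eps_0(r)>0$ such that, if $\Phi$ has range $r$ and
strength $\eps\le\eps_0(r)$, then $\B$ contains exactly one $T$-invariant
probability measure $\mu_\eps$. It is the limit of
$\frac1n\sum_{j<n}\delta_{T^jx}$ for $m$-almost every $x$.
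\end{thm}

We quote this only to identify the measure. Its existence and uniqueness in
$\B$ are obtained again in Lemma~\ref{lem:gap}. Call $f:\Omega\to\R$
\emph{aperiodic} if there is no pair of a measurable $u:\Omega\to\R$ and a
real $a\neq0$ for which $f-u+u\circ T$ is $\mu_\eps$-almost everywhere constant
modulo $a$. The main theorem is \cite[Theorem~1.2]{BGK}, without the
assumption that $\tau$ is continuous.

\begin{thm}\label{thm:main}
Given $r\in\N$, there is $\eps_1(r)\in(0,\eps_0(r)]$ such that the following
holds for every coupling of range $r$ and strength $\eps\le\eps_1(r)$, and
every local Lipschitz function $f:\Omega\to\R$ with $\mu_\eps(f)=0$.

\noindent\textbf{Central limit theorem.} Under $\mu_\eps$, the law of
$S_nf/\sqrt n$ tends to $\mathcal N(0,\sigma^2)$ for some $\sigma\ge0$. One
has $\sigma=0$ exactly when $f=u-u\circ T$ holds $\mu_\eps$-almost everywhere
for some measurable $u$.

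\noindent\textbf{Local limit theorem.} If $f$ is aperiodic, then $\sigma>0$
and, for every compact interval $J\subset\R$,
\[
\lim_{n\to\infty}\sigma\sqrt{2\pi n}\;\mu_\eps\{S_nf\in J\}=|J|.
\]
\end{thm}

Whether the continuity of $\tau$ can be dropped was left open in \cite{BGK}.
It is used there to bound the Lipschitz constant of $S_nf$, a quantity that
does not occur in our argument.

As in \cite{BGK}, the limit theorems come from a spectral statement. Let $\F$
be the space of bounded local Borel functions $\Omega\to\C$. Let $\Co$ be the
space of linear functionals on $\F$ whose restriction to the functions of the
coordinates in any finite set $\Lambda$ is a complex measure on $I^\Lambda$.
For $\mu\in\Co$ and $u,\vf\in\F$, put $(u\mu)(\vf)=\mu(u\vf)$ and
$(P\mu)(\vf)=\mu(\vf\circ T)$. The following is \cite[Theorem~1.3]{BGK}.

\begin{thm}\label{thm:spectral}
There is a Banach space $(\D,\norm{\cdot})$ with $\B\subset\D\subset\Co$ such
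that, for $\mu\in\D$ and for every Lipschitz function $u$ of the coordinates
in a finite set $\Lambda$,
\begin{equation}\label{eq:mult}
|\mu(1)|\le\norm{\mu},\qquad
\norm{u\mu}\le C(\Lambda)\bigl(\Lip(u)+|u|_\infty\bigr)\norm{\mu}.
\end{equation}
Given $r\in\N$, there is $\eps_1(r)>0$ such that every coupling of range $r$
and strength $\eps\le\eps_1(r)$ has the following properties.
\begin{itemize}
\item $P$ is bounded on $\D$. It has $1$ as a simple eigenvalue, and its other
spectral values lie in a disk centered at $0$ of radius less than $1$.
\item If $f:\Omega\to\R$ is local and Lipschitz, then $P_t=P(e^{itf}\,\cdot)$
is an entire function of $t$ with values in the bounded operators on $\D$. If
$f$ is aperiodic and $t\in\R\setminus\{0\}$, the spectral radius of $P_t$ is
less than $1$.
\end{itemize}
\end{thm}

The passage to Theorem~\ref{thm:main} is the Nagaev--Guivarc'h method
\cite{HH}, and is written out in Appendix~\ref{app}.

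The proof of Theorem~\ref{thm:spectral} in \cite{BGK} lifts the operators to
spaces of families of measures, redistributes mass between the sites, and
passes to quotients. It also needs a contraction estimate for variations
localized around each site, Hennion's theorem, and a study of the absolute
value of an eigenmeasure. We replace these steps by three observations.

First, if the variation is given a small weight near the sites on which $f$
depends, then multiplication by $e^{itf}$ has a cost that does not depend on
$t$. The Lasota--Yorke inequality and the decoupling argument of \cite{KL2}
then apply directly to $P_t$, with uniform constants (Lemma~\ref{lem:key}).
Second, on the side of observables these estimates say that the sum of the
influences of the distant sites is contracted (Lemma~\ref{lem:dob}), and
nothing has to be lifted. Third, a power of the twisted operator is within
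$1/2$ of its average over a finite grid (Lemma~\ref{lem:grid}). This one
inequality gives quasi-compactness, and also shows that peripheral
eigenvectors have a density with respect to $\mu_\eps$.

Several ingredients are borrowed. The estimates of Section~\ref{sec:key} are
weighted forms of those in \cite{KL1,KL2}. Exponential weights, used for a
different purpose, and a box growing linearly with time both appear in
\cite{BGK}. Summing single site influences goes back to Dobrushin \cite{Dob}
(compare the triple norm in \cite{Lig}), and de Maere and Ponselet \cite{dMP}
noted the link between his criterion and the formalism of Keller and Liverani
for probabilistic cellular automata. Finite rank approximation by averaging is
familiar for interval maps \cite{Li,Ryc}.

\section{Functional analytic constructions}

\subsection{Measures of bounded variation}\label{sec:BV}

For a complex Borel measure $\mu$ on $\Omega$, let
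\[
|\mu|=\sup_\vf|\mu(\vf)|,\qquad
\Var_p\mu=\sup_\vf|\mu(\partial_p\vf)|,\qquad
\Var\mu=\sup_{p\in\Z^d}\Var_p\mu,
\]
where $\vf$ runs over the \emph{test functions}, meaning the local $C^1$
functions with $|\vf|_\infty\le1$. Thus $|\mu|$ is the total variation norm,
and $\Var m=2$. Set $\B=\{\mu:\Var\mu<\infty\}$. We write $\Lip_p(u)$ for the
Lipschitz constant of $u$ in the variable $x_p$, uniformly in the other
variables.

If $\mu\in\B$, its finite dimensional marginals are absolutely continuous, and
\begin{equation}\label{eq:parts}
|\mu(\partial_p\Psi)|\le|\Psi|_\infty\Var_p\mu
\qquad\text{for all $\Psi\in\F$ with $\Lip_p(\Psi)<\infty$.}
\end{equation}
Indeed, view the marginal on $I^\Lambda$ as a measure on $\R^\Lambda$. Its
mollifications $h_\eta$ satisfy $\norm{\partial_ph_\eta}_{L^1}\le\Var_p\mu$
for $p\in\Lambda$, so by Rellich's theorem they converge in $L^1$ to a density
of the marginal. Extend $\Psi$ to $\R^\Lambda$ by composing it with the
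nearest point projection onto $I^\Lambda$, integrate $h_\eta\,\partial_p\Psi$
by parts in $x_p$, and let $\eta\to0$.

Divide $I$ into $M$ equal intervals, and let $E_{p,M}$ average a function in
the variable $x_p$ over each of them. For $B\subset\Z^d$, let $E_B$ integrate
out the variables in $B$ with respect to Lebesgue measure. Put
\[
E_p=E_{p,1},\qquad D_p=1-E_p .
\]
All these operators commute. They act on measures by $(E\mu)(\vf)=\mu(E\vf)$,
and $E_{p,M}$ and $E_B$ do not increase $|\mu|$.

\begin{lem}\label{lem:BV}
Let $\mu\in\B$, $p,q\in\Z^d$, and let $u$ be local and Lipschitz. Then
\begin{enumerate}
\item[(a)] $|\mu|\le\frac12\Var_p\mu$;
\item[(b)] $\Var_p(u\mu)\le|u|_\infty\Var_p\mu+\Lip_p(u)|\mu|$;
\item[(c)] $E_{p,M}$ and $E_B$ do not increase $\Var_q\mu$;
\item[(d)] $|\mu-E_{p,M}\mu|\le M^{-1}\Var_p\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\vf$ be a test function. Each assertion follows from \eqref{eq:parts}.
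For (a), the primitive of $\vf$ in $x_p$ that vanishes at $1/2$ is bounded by
$1/2$. For (b), write $u\,\partial_p\vf=\partial_p(u\vf)-\vf\,\partial_pu$.
For (c), we have $E_{p,M}\partial_q\vf=\partial_q\Psi$ with
$|\Psi|_\infty\le1$. Here $\Psi=E_{p,M}\vf$ if $q\ne p$, and if $q=p$ then
$\Psi$ is the piecewise affine interpolation of $\vf$ at the points $x_p=i/M$.
On any given local function, $E_B$ acts as a finite product of operators
$E_p$. For (d), the function $\vf-E_{p,M}\vf$ is bounded by $2$ and has a
primitive in $x_p$ that vanishes at all the points $i/M$. This primitive is
bounded by $1/M$.
\end{proof}

For a finite set $\Lambda$, the operator
\[
\Pi=\Pi_{\Lambda,M}=E_{\Lambda^c}\prod_{p\in\Lambda}E_{p,M}
\]
is the conditional expectation under $m$ with respect to a partition into
$M^{|\Lambda|}$ sets of equal measure. In particular it has finite rank. This
description, and a telescoping sum based on (d), give
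\begin{equation}\label{eq:Pi}
|\Pi\vf|_\infty\le M^{|\Lambda|}m(|\vf|),\qquad
|(E_{\Lambda^c}-\Pi)\mu|\le|\Lambda|M^{-1}\Var\mu .
\end{equation}

\subsection{A family of equivalent norms}

For an integer $R\ge0$, define
\[
w_q=\min(1,2^{|q|-R}),\qquad V_R(\mu)=\sup_{q\in\Z^d}w_q\Var_q\mu .
\]
Then $2^{-R}\Var\le V_R\le\Var=V_0$. The weights equal $1$ for $|q|\ge R$, and
$w_q\le2^rw_p$ whenever $|p-q|\le r$. By Lemma~\ref{lem:BV}, the operators
$E_B$ and $\Pi$ do not increase $V_R$, and
\begin{equation}\label{eq:VR}
|\mu|\le\tfrac12V_R(\mu),\qquad
V_R(u\mu)\le|u|_\infty V_R(\mu)+\sup_q\bigl(w_q\Lip_q(u)\bigr)\,|\mu| .
\end{equation}

On $\F$ we use the dual seminorm
\[
[\vf]_R=\sup\{|\mu(\vf)|:\mu\in\B,\ V_R(\mu)\le1\}\le\tfrac12|\vf|_\infty .
\]
The number $[D_p\vf]_R\le2[\vf]_R$ measures the influence of the site $p$ on
$\vf$, and it vanishes for all but finitely many $p$. Put
\[
\delta_{R,s}(\vf)=\sum_{|p|\ge s}[D_p\vf]_R,\qquad
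N_R(\vf)=|m(\vf)|+\delta_{R,0}(\vf).
\]
These seminorms satisfy $N_0\le N_R\le2^RN_0$. Integrating out the variables
one at a time gives
\begin{equation}\label{eq:tele}
[\vf-E_B\vf]_R\le\sum_{p\in B}[D_p\vf]_R,\qquad\text{and hence}\qquad
[\vf]_R\le N_R(\vf)
\end{equation}
by taking $B=\Z^d$. In the other direction, $|m(\vf)|\le2[\vf]_R$, so that
\begin{equation}\label{eq:finite}
N_R(\vf)\le(2+2|\Lambda|)[\vf]_R+\sum_{p\notin\Lambda}[D_p\vf]_R
\qquad\text{for every finite $\Lambda$.}
\end{equation}

\subsection{Construction of the space \texorpdfstring{$\D$}{D}}

Let $\D$ be the dual of $(\F,N_0)$, that is, the Banach space of linear
functionals $\mu$ on $\F$ for which
\[
\norm{\mu}=\sup\{|\mu(\vf)|:N_0(\vf)\le1\}<\infty .
\]
Replacing $N_0$ by $N_R$ gives an equivalent norm on the same space.

\begin{lem}\label{lem:D}
One has $\B\subset\D\subset\Co$, and \eqref{eq:mult} holds.
\end{lem}

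\begin{proof}
By \eqref{eq:tele}, $\norm\mu\le\Var\mu$ for $\mu\in\B$. If $\vf$ depends only
on the coordinates in $\Lambda$, then \eqref{eq:finite} and \eqref{eq:Pi}
give, for every $M$,
\[
N_0(\vf)\le(2+2|\Lambda|)
\bigl(|\Lambda|M^{-1}|\vf|_\infty+M^{|\Lambda|}m(|\vf|)\bigr).
\]
On such functions, an element of $\D$ is therefore continuous under bounded
pointwise convergence, so it is a measure.

The first part of \eqref{eq:mult} holds because $N_0(1)=1$. For the second,
put $K=\Lip(u)+|u|_\infty$. By \eqref{eq:VR}, $[u\psi]_0\le K[\psi]_0$ for all
$\psi\in\F$. Since $D_p(u\vf)=uD_p\vf$ for $p\notin\Lambda$, we deduce from
\eqref{eq:finite} and \eqref{eq:tele} that
$N_0(u\vf)\le(3+2|\Lambda|)KN_0(\vf)$.
\end{proof}

\begin{rem}
Although we shall not need it, $\D$ is the space of \cite{BGK}. The norm used
there is $\norm\mu'=\inf\max(|\mu(1)|,\sup_p\Var\mu_p)$, taken over the
decompositions $\mu=\mu(1)m+\sum_p\mu_p$ with $\mu_p\in\B$ and $E_p\mu_p=0$.
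Since $\mu_p(\vf)=\mu_p(D_p\vf)$, we have $\norm\mu\le\norm\mu'$. Conversely,
let $\mu\in\D$. Then $|\mu(\vf)-\mu(1)m(\vf)|\le\norm\mu\sum_p[D_p\vf]_0$, so
the Hahn--Banach theorem gives $\mu=\mu(1)m+\sum_pD_p\nu_p$ with
$|\nu_p(\psi)|\le\norm\mu[\psi]_0$ for all $\psi\in\F$. Each $\nu_p$ lies in
$\Co$ and is bounded for the supremum norm. It is thus a measure, and
$\Var\nu_p\le\norm\mu$. Hence $\norm\mu'\le2\norm\mu$.
\end{rem}

\section{Proof of the main theorem}

Fix the range $r$. The letter $C$ denotes constants that depend only on
$\tau$, $d$ and $r$. For a real local Lipschitz function $f$ and $t\in\R$, let
\[
U_t\vf=e^{itf}\cdot\vf\circ T,\qquad\text{so that}\qquad
(P_t\mu)(\vf)=\mu(U_t\vf).
\]
We say that $R$ is \emph{adapted} to $tf$ if $tf$ does not depend on the
coordinates $x_q$ with $|q|\ge R$, and $w_q\Lip_q(tf)\le1$ for all $q$. Every
sufficiently large $R$ is adapted, and $R=0$ is adapted when $t=0$. The point
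of the next lemma is that its constants do not depend on $f$, $t$ or $R$.

\begin{lem}\label{lem:key}
There are $\eps_1>0$, $\kappa\in(0,1)$, $C>0$ and an integer $k\ge1$,
depending only on $\tau$, $d$ and $r$, with the following property. If the
coupling has strength $\eps\le\eps_1$ and $R$ is adapted to $tf$, then for all
$\mu\in\B$,
\begin{align}
V_R(P_t^n\mu)&\le\kappa^nV_R(\mu)+C|\mu| &&(n\ge0),\label{eq:LY}\\
V_R(P_t^kD_p\mu)&\le\tfrac12(2rk+1)^{-d}\,V_R(\mu) &&(|p|\ge R).
\label{eq:forget}
\end{align}
\end{lem}

We prove it in Section~\ref{sec:key}. Decreasing $\eps_1$ if necessary, we
assume $\eps_1\le\eps_0(r)$. For the rest of this section the coupling has
strength at most $\eps_1$.

\begin{lem}\label{lem:dob}
If $R$ is adapted to $tf$, then for $s\ge R$ and $\vf\in\F$,
\begin{equation}\label{eq:dob}
\delta_{R,s+rk}(U_t^k\vf)\le\tfrac12\delta_{R,s}(\vf).
\end{equation}
Moreover, $\delta_{0,0}(U_0^k\vf)\le\frac12\delta_{0,0}(\vf)$, and $U_0$ is
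bounded for $N_0$.
\end{lem}

\begin{proof}
Suppose that $tS_nf$ does not depend on $x_p$. This is the case if
$|p|\ge R+rn$, and for every $p$ if $t=0$. Let $B=\{q:|q-p|\le rn\}$. Since
the coupling has range $r$, the function
$U_t^nE_B\vf=e^{itS_nf}(E_B\vf)\circ T^n$ does not depend on $x_p$ either, and
$D_p$ annihilates it. So
\[
\mu(D_pU_t^n\vf)=(P_t^nD_p\mu)(\vf-E_B\vf)\qquad(\mu\in\B),
\]
and \eqref{eq:tele} yields
\begin{equation}\label{eq:local}
[D_pU_t^n\vf]_R\le\sup_{V_R(\mu)\le1}V_R(P_t^nD_p\mu)
\sum_{|q-p|\le rn}[D_q\vf]_R .
\end{equation}
Take $n=k$, insert \eqref{eq:forget}, and sum over $|p|\ge s+rk$. Only sites
with $|q|\ge s$ occur on the right, each at most $(2rk+1)^d$ times. This
proves \eqref{eq:dob}. When $t=0$ and $R=0$ we may sum over all $p$, which
gives the second inequality. The same summation with $n=1$, using
\eqref{eq:LY}, gives $\delta_{0,0}(U_0\vf)\le C\delta_{0,0}(\vf)$. Finally,
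$|m(U_0\vf)|\le\Var(Pm)N_0(\vf)\le CN_0(\vf)$.
\end{proof}

\begin{lem}\label{lem:gap}
The first item of Theorem~\ref{thm:spectral} holds. There is a unique
invariant probability measure $\mu_\eps$ in $\B$. It is mixing, and
$P^n\mu\to\mu(1)\mu_\eps$ in $\D$ for every $\mu\in\D$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dob}, $P$ is bounded on $\D$. It preserves the closed
hyperplane $\D_0=\{\mu:\mu(1)=0\}$. For $\mu\in\D_0$,
\[
|(P^k\mu)(\vf)|=\bigl|\mu\bigl(U_0^k\vf-m(U_0^k\vf)\bigr)\bigr|
\le\norm\mu\,\delta_{0,0}(U_0^k\vf)\le\tfrac12\norm\mu N_0(\vf).
\]
So $P$ has spectral radius less than $1$ on $\D_0$. As $Pm-m\in\D_0$, the
sequence $P^nm$ converges to a fixed point $\mu_\eps$ with $\mu_\eps(1)=1$.
The invariant splitting $\D=\C\mu_\eps\oplus\D_0$ gives the spectral
assertion and the convergence of $P^n\mu$.

The marginals of $\mu_\eps$ are probability measures, so $\mu_\eps$ is an
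invariant probability measure on $\Omega$ by Kolmogorov's theorem. By
\eqref{eq:LY}, $\Var\mu_\eps\le\sup_n\Var(P^nm)<\infty$. Uniqueness follows
from $\B\subset\D$. Finally, $P^n(u\mu_\eps)\to\mu_\eps(u)\mu_\eps$ for all
local Lipschitz $u$. These functions are dense in $L^2(\mu_\eps)$, so
$\mu_\eps$ is mixing.
\end{proof}

Now fix $f$, $t\ne0$ and an adapted $R$.

\begin{lem}\label{lem:grid}
There are $n\ge1$, a finite set $\Lambda$ and $M\ge1$ such that
$\Pi=\Pi_{\Lambda,M}$ satisfies
\begin{equation}\label{eq:grid}
N_R(U_t^n\vf-\Pi U_t^n\vf)\le\tfrac12N_R(\vf)\qquad(\vf\in\F).
\end{equation}
\end{lem}

\begin{proof}
Let $n=jk$ and $\Lambda=\{p:|p|<R+rn\}$, with $j$ to be chosen. Suppose that
$N_R(\vf)\le1$, and put $\psi=U_t^n\vf$. By \eqref{eq:tele} and $j$
applications of \eqref{eq:dob},
\[
[\psi-E_{\Lambda^c}\psi]_R\le\sum_{p\notin\Lambda}[D_p\psi]_R\le2^{-j}.
\]
Next, let $V_R(\mu)\le1$ and $\nu=(E_{\Lambda^c}-\Pi)\mu$. Then
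$V_R(\nu)\le2$, and $|\nu|\le2^R|\Lambda|/M$ by \eqref{eq:Pi}. Choose $M$ so
large that \eqref{eq:LY} gives $V_R(P_t^n\nu)\le3\kappa^n$ for all such $\mu$.
Since $\mu(E_{\Lambda^c}\psi-\Pi\psi)=(P_t^n\nu)(\vf)$ and $[\vf]_R\le1$, we
obtain
\[
[E_{\Lambda^c}\psi-\Pi\psi]_R\le3\kappa^n .
\]
As $D_p\Pi\psi=0$ for $p\notin\Lambda$, inequality \eqref{eq:finite} now gives
\[
N_R(\psi-\Pi\psi)\le(2+2|\Lambda|)(2^{-j}+3\kappa^{jk})+2^{-j}.
\]
The cardinality of $\Lambda$ is at most $(2R+2rjk)^d$, so the right side is at
most $1/2$ for large $j$.
\end{proof}

\begin{lem}\label{lem:eigen}
If $P_t$ has an eigenvalue $\lambda$ on $\D$ with $|\lambda|\ge1$, then $f$ is
not aperiodic.
\end{lem}

\begin{proof}
Take $n$ and $\Pi$ from Lemma~\ref{lem:grid}. By \eqref{eq:finite} and
\eqref{eq:Pi}, there is a constant $K$ with $N_R(\Pi\psi)\le Km(|\psi|)$ for
all $\psi\in\F$. Fix $\vf\in\F$ and put $a_j=N_R(U_t^{nj}\vf)$. Then
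\eqref{eq:grid} gives
\[
a_{j+1}\le\tfrac12a_j+K\,m\bigl(|\vf|\circ T^{n(j+1)}\bigr).
\]
The last integral tends to $\mu_\eps(|\vf|)$ by Lemma~\ref{lem:gap}. Hence
$\limsup a_j\le2K\mu_\eps(|\vf|)$.

Let $P_t\mu=\lambda\mu$ with $\norm\mu=1$. For every $j$ we have
$|\mu(\vf)|\le|\mu(U_t^{nj}\vf)|\le a_j$, and therefore
\[
|\mu(\vf)|\le2K\mu_\eps(|\vf|)\qquad(\vf\in\F).
\]
Thus $\mu(\vf)=\langle\vf,g\rangle$ for some nonzero $g\in L^2(\mu_\eps)$. The
operator $U_t$ is an isometry of $L^2(\mu_\eps)$, and the identity
$\langle U_t\vf,g\rangle=\lambda\langle\vf,g\rangle$ extends by density to
$\vf=g$. This forces equality in the Cauchy--Schwarz inequality, so
$|\lambda|=1$ and
\[
e^{itf}\,g\circ T=\lambda g\qquad\text{$\mu_\eps$-almost everywhere.}
\]
By ergodicity $|g|$ is a nonzero constant. Writing $g=|g|e^{itu}$ with $u$
real and measurable, we see that $f-u+u\circ T$ is almost everywhere constant
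modulo $2\pi/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
After Lemmas~\ref{lem:D} and~\ref{lem:gap}, only the second item remains.
Multiplication by $f$ is a bounded operator $F$ on $\D$, so $P_t=P\exp(itF)$
is entire.

Let $t\in\R\setminus\{0\}$, and take $R$, $n$ and $\Pi$ as above. By
\eqref{eq:grid}, $P_t^n$ is the sum of the adjoint of $(1-\Pi)U_t^n$, which
has spectral radius at most $1/2$, and the adjoint of $\Pi U_t^n$, which has
finite rank. Suppose that $P_t$ has spectral radius at least $1$. Then $P_t^n$
has a spectral value $z$ with $|z|\ge1$, and by the Fredholm alternative
$P_t^n-z=\prod_{\lambda^n=z}(P_t-\lambda)$ is not injective. One of the
factors is not injective, so $f$ is not aperiodic by Lemma~\ref{lem:eigen}.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Put $c=3\cdot2^r(2r+1)^d$. In this section $\Phi$ is any coupling of range $r$
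and strength $\eps\le1/(2c)$, and $R\ge0$ is arbitrary unless stated
otherwise. We rely on two estimates for a single time step, which are proved
at the end of the section.

\begin{lem}\label{lem:step}
For all $\mu\in\B$,
\[
V_R\bigl((T_0)_*\mu\bigr)\le\frac2\beta V_R(\mu)+C|\mu|,\qquad
V_R(\Phi_*\mu)\le\frac{V_R(\mu)}{1-c\eps}.
\]
\end{lem}

Given a site $p$, let $x^0$ be the point obtained from $x$ by replacing $x_p$
with $0$. Following \cite{KL2}, we disconnect $p$ from the lattice by setting
\[
\tilde\Phi_p(x)=x_p,\qquad\tilde\Phi_q(x)=\Phi_q(x^0)\quad(q\ne p).
\]

\begin{lem}\label{lem:decouple}
If $|p|\ge R$ and $\mu\in\B$, then
$|\Phi_*\mu-\tilde\Phi_*\mu|\le C\eps V_R(\mu)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Since $R$ is adapted, \eqref{eq:VR} gives
\begin{equation}\label{eq:twist}
V_R(e^{itf}\mu)\le V_R(\mu)+|\mu|.
\end{equation}
This is the only place where the size of $t$ has to be controlled. Fix
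$\kappa\in(2/\beta,1)$, and let $\eps$ be so small that
$2/(\beta(1-c\eps))\le\kappa$. Lemma~\ref{lem:step} then gives
$V_R(P_t\mu)\le\kappa V_R(\mu)+C|\mu|$. Iterating and using
$|P_t\mu|\le|\mu|$, we get \eqref{eq:LY}. In particular
$V_R(P_t^n\mu)\le CV_R(\mu)$ for all $n$.

Let $|p|\ge R$, and define $\tilde U_t$ and $\tilde P_t$ using
$\tilde\Phi\circ T_0$ in place of $T$. By \eqref{eq:twist} and
Lemmas~\ref{lem:step} and~\ref{lem:decouple}, we have
$|(P_t-\tilde P_t)\nu|\le C\eps V_R(\nu)$ for $\nu\in\B$. Since $\tilde P_t$
does not increase total variation,
\begin{equation}\label{eq:compare}
|(P_t^n-\tilde P_t^n)D_p\mu|
\le\sum_{j=0}^{n-1}|(P_t-\tilde P_t)P_t^jD_p\mu|\le Cn\eps V_R(\mu).
\end{equation}

Under $\tilde\Phi\circ T_0$, the coordinate $x_p$ evolves by $\tau$ and has no
effect on the others. Moreover, $tf$ does not depend on $x_p$. Hence, if $\vf$
is a test function and the other coordinates are frozen, $\tilde U_t^n\vf$ has
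the form $\psi(\tau^nx_p)$ with $|\psi|_\infty\le1$. It follows that
$D_p\tilde U_t^n\vf=\partial_p\Psi$, where
\[
\Psi(x)=\int_0^1\bigl(1_{[0,x_p]}(y)-x_p\bigr)\,\psi(\tau^ny)\dd y .
\]
By \eqref{eq:mixing}, $|\Psi|_\infty\le C\alpha^n$. As $w_p=1$, inequality
\eqref{eq:parts} gives $|\tilde P_t^nD_p\mu|\le C\alpha^nV_R(\mu)$. Combining
this with \eqref{eq:compare} and \eqref{eq:LY}, we obtain
\[
V_R(P_t^{2n}D_p\mu)\le\kappa^nV_R(P_t^nD_p\mu)+C|P_t^nD_p\mu|
\le C(\kappa^n+\alpha^n+n\eps)V_R(\mu).
\]
Choose first $n$ and then $\eps_1$ so that
$C(\kappa^n+\alpha^n+n\eps_1)\le\frac12(4rn+1)^{-d}$. Then \eqref{eq:forget}
holds with $k=2n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $\vf$ be a test function and $q\in\Z^d$. Put
$G=(\vf\circ T_0)/\tau'(x_q)$. Let $\ell$ be affine in $x_q$ on each interval
$(\zeta_{i-1},\zeta_i)$, with the same one-sided limits as $G$ at the
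endpoints. Then $G-\ell$, extended by $0$ where $x_q$ is some $\zeta_i$, is
Lipschitz in $x_q$ and bounded by $2/\beta$. Away from these points,
\[
(\partial_q\vf)\circ T_0=\partial_q(G-\ell)+\partial_q\ell
+(\vf\circ T_0)\frac{\tau''(x_q)}{\tau'(x_q)^2},
\]
and the last two terms are bounded by $C$. By \eqref{eq:parts},
$\Var_q((T_0)_*\mu)\le\frac2\beta\Var_q\mu+C|\mu|$. Multiplying by $w_q\le1$
gives the first inequality.

For the second, put $\psi_q=(\partial_q\vf)\circ\Phi$ and
$H=\max_qw_q[\psi_q]_R$. This is finite, because the $\psi_q$ are bounded and
only finitely many are nonzero. By the chain rule,
\[
\psi_q=\partial_q(\vf\circ\Phi)-\sum_{|p-q|\le r}(\partial_qA_p)\,\psi_p .
\]
The first term has seminorm $[\,\cdot\,]_R$ at most $1/w_q$. By
\eqref{eq:coupling} and \eqref{eq:VR}, multiplication by $\partial_qA_p$ has
norm at most $3\eps$ for $V_R$, and hence for $[\,\cdot\,]_R$. Since
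$w_q\le2^rw_p$ in the sum, we find $H\le1+c\eps H$. Therefore
\[
w_q|(\Phi_*\mu)(\partial_q\vf)|=w_q|\mu(\psi_q)|\le HV_R(\mu)
\le\frac{V_R(\mu)}{1-c\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
The maps $\Phi^s=s\Phi+(1-s)\tilde\Phi$, $0\le s\le1$, are couplings of range
$r$ and strength $\eps$. The function $\Delta_q=\Phi_q-\tilde\Phi_q$ vanishes
for $|q-p|>r$. Its supremum norm and its Lipschitz constant in each variable
are at most $4\eps$, so $V_R(\Delta_q\mu)\le6\eps V_R(\mu)$ by \eqref{eq:VR}.
For a test function $\vf$,
\[
\mu(\vf\circ\Phi-\vf\circ\tilde\Phi)
=\int_0^1\sum_{|q-p|\le r}
\bigl(\Phi^s_*(\Delta_q\mu)\bigr)(\partial_q\vf)\dd s .
\]
Since $w_p=1$, we have $w_q\ge2^{-r}$ in this sum. By Lemma~\ref{lem:step},
each term is at most $2^r\cdot12\eps V_R(\mu)$ in modulus.
\end{proof}

\appendix

\section{From Theorem~\ref{thm:spectral} to Theorem~\ref{thm:main}}\label{app}

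Let $\chi_n(t)=\mu_\eps(e^{itS_nf})=(P_t^n\mu_\eps)(1)$. We apply analytic
perturbation theory to the simple dominant eigenvalue $1$ of $P$
\cite[Chapter~VII, \S1.3]{Kato}. It gives $t_0>0$, $\theta<1$, and holomorphic
functions $\lambda$ and $b$ with $\lambda(0)=b(0)=1$, such that
\begin{equation}\label{eq:chi}
\chi_n(t)=b(t)\lambda(t)^n+O(\theta^n)
\qquad\text{uniformly for $t\in\C$, $|t|\le t_0$.}
\end{equation}
By Cauchy's estimates, this relation can be differentiated at $0$. Since
$\chi_n'(0)=0$ for all $n$, the first derivative gives $\lambda'(0)=0$. The
second then gives
\begin{equation}\label{eq:variance}
\mu_\eps\bigl((S_nf)^2\bigr)=n\sigma^2+O(1),
\qquad\text{where }\sigma^2:=-\lambda''(0).
\end{equation}
In particular $\sigma^2\ge0$. As $\lambda(t)=1-\sigma^2t^2/2+O(t^3)$, we have
$\chi_n(t/\sqrt n)\to e^{-\sigma^2t^2/2}$, which is the central limit theorem.

If $f=u-u\circ T$ with $u$ measurable, then
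$S_nf/\sqrt n=(u-u\circ T^n)/\sqrt n$ tends to $0$ in probability, so
$\sigma=0$. Conversely, let $\sigma=0$. By \eqref{eq:variance}, the functions
$S_nf$ and $u_n=\frac1n\sum_{j=1}^nS_jf$ are bounded in $L^2(\mu_\eps)$. Since
$u_n-u_n\circ T=f-\frac1n(S_nf)\circ T$, any weak limit point $u$ of $(u_n)$
satisfies $f=u-u\circ T$.

Now let $f$ be aperiodic. It is not a coboundary, so $\sigma>0$. Decrease
$t_0$ so that $|\lambda(t)|\le e^{-\sigma^2t^2/4}$ on $[-t_0,t_0]$. Let
$g:\R\to\R$ be continuous and integrable, and suppose that
$\hat g(t)=\int e^{-ity}g(y)\dd y$ is supported in a compact interval
$[-K,K]$. By Fourier inversion,
\[
\sqrt n\,\mu_\eps\bigl(g(S_nf)\bigr)
=\frac{\sqrt n}{2\pi}\int_{-K}^K\hat g(t)\chi_n(t)\dd t .
\]
For each real $t\ne0$, some power of $P_t$ has norm less than $1/2$, and this
persists in a neighborhood of $t$. By compactness, $\chi_n$ is exponentially
small uniformly on $t_0\le|t|\le K$. On $[-t_0,t_0]$, use \eqref{eq:chi},
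substitute $t=s/\sqrt n$, and apply dominated convergence. The result is
\[
\sigma\sqrt{2\pi n}\;\mu_\eps\bigl(g(S_nf)\bigr)\longrightarrow
\frac{\sigma\hat g(0)}{\sqrt{2\pi}}\int_\R e^{-\sigma^2s^2/2}\dd s
=\int_\R g(y)\dd y .
\]
For a compact interval $J$, Selberg's construction \cite{Vaa} provides
functions $g_-\le1_J\le g_+$ of this kind with $\int(g_+-g_-)$ arbitrarily
small. The local limit theorem follows. \qed

\end{document}
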